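\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{setting}{Setting}
\newtheorem{theo}{Theorem}

\newcommand{\Lef}{\mathbf L}
\newcommand{\Aff}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ga}{\mathbf G_{\mathrm a}}
\newcommand{\gm}{\mathbf G_{\mathrm m}}
\newcommand{\Mot}{\mathscr M_k}
\newcommand{\GVar}{\mathrm{KVar}_k}
\newcommand{\bm}{\mathbf m}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pr}{pr}

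\begin{document}

\title[Motivic height zeta functions]{A short proof of the rationality\\ of motivic height zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambert-Loir and Loeser proved that the motivic height zeta function of
integral points on an equivariant compactification of a vector group is
rational, and they found its largest pole. We give a short proof of their
theorem. It takes place in the ordinary Grothendieck ring of varieties, and
its main inputs are Serre duality on a curve and resolution of singularities.
\end{abstract}

\maketitle

Manin's problem~\cite{BM} asks how many rational or integral points of bounded
height an algebraic variety possesses. Over the function field of a curve,
points are sections of a fibration, the height is a degree, and the sections
of given degree form an algebraic family. Following a suggestion of Peyre, one
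can then record the class of this family in the Grothendieck ring of
varieties~$\GVar$, and study the generating series of these classes. Early
instances are due to Kapranov~\cite{Kap} and Bourqui~\cite{Bou}.
Chambert-Loir and Loeser~\cite{CL} treated integral points on compactifications
of vector groups. Our purpose is to give a simpler proof of their main theorem,
whose hypotheses we now recall.

\begin{setting}
The field $k$ is algebraically closed of characteristic zero, and $C$ is a
smooth connected projective $k$-curve, with genus~$g$ and function field~$F$.
We fix a finite non-empty set $S$ of closed points of~$C$ and put
$C_0=C\setminus S$. We are given an irreducible projective
$k$-scheme~$\mathscr X$ with a non-constant morphism to~$C$, an open subset
$\mathscr U$ of~$\mathscr X$, and a line bundle $\mathscr L$ on~$\mathscr X$.
\end{setting}

Write $F_v$ for the completion of $F$ at a closed point $v$ of $C$,
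$\mathfrak o_v$ for its valuation ring, and $\mathfrak m_v$ for the maximal
ideal of~$\mathfrak o_v$.

\begin{setting}
For each $v\in C_0$, the set $\mathscr U(\mathfrak o_v)$ is non-empty.
\end{setting}

\begin{setting}
The generic fibre $X=\mathscr X_F$ is a smooth equivariant compactification of
$G=\ga^n$, with $n\geq1$, and $\mathscr U_F=G$. The boundary $D=X\setminus G$
has strict normal crossings, and $\mathscr L_F$ is the log-anticanonical
bundle~$\omega_X(D)^{-1}$.
\end{setting}

(The conditions $S\neq\varnothing$ and $n\geq 1$ are implicit in~\cite{CL};
without them there is no pole.) Let $M_m$ be the constructible set of sections
$\sigma\colon C\to\mathscr X$ with $\sigma(C_0)\subset\mathscr U$ and
$\deg\sigma^*\mathscr L=m$. The motivic height zeta function is
\[ Z(T)=\sum_{m\in\Z}[M_m]\,T^m. \]

Put $\Lef=[\Aff^1]$, and let $\Mot$ be obtained from $\GVar$ by inverting
$\Lef$ and all $\Lef^a-1$, for $a\geq1$. An element of $\Mot$ is
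\emph{effective} if it is a sum of classes of varieties divided by a product of
these elements. Adjoining to $\Mot[T,T^{-1}]$ the inverses of the polynomials
$1-\Lef^aT^b$ with $0\leq a<b$ gives a ring $\Mot\{T\}^\dagger$ of Laurent
series. Evaluation at $T=\Lef^{-1}$ is a ring morphism from
$\Mot\{T\}^\dagger$ to~$\Mot$. If one also allows $a=b\geq1$, one obtains the
ring~$\Mot\{T\}$.

For $v\in S$, let $d_v$ be the largest number of components of $D$ that pass
through a point of~$X(F_v)$; in the language of~\cite{CL}, it is one plus the
dimension of the analytic Clemens complex at~$v$. The point at infinity of a
line of $G$ shows that $d_v\geq1$. Put $d=\sum_{v\in S}d_v$.

\begin{theo}[Chambert-Loir--Loeser]\label{theo.main}
Under Settings 1, 2 and 3, there is an integer $a\geq1$ such that
$(1-\Lef^aT^a)^dZ(T)$ belongs to $\Mot\{T\}^\dagger$ and takes an effective
non-zero value at $T=\Lef^{-1}$. In particular, $Z(T)\in\Mot\{T\}$.
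\end{theo}

The value is given by formulas~\eqref{eq.value} and~\eqref{eq.leading} below.

\medskip

The proof in~\cite{CL} is modelled on the work of Chambert-Loir and
Tschinkel over number fields~\cite{CT02,CT12}. It uses Grothendieck rings with
exponentials, the motivic Poisson formula of Hrushovski and Kazhdan~\cite{HK},
and a theory of motivic oscillatory integrals. To bound the poles attached to
non-trivial characters, it appeals to geometric results of~\cite{CT02,CT12}.
The extensions by Bilu~\cite{Bil} and Faisant~\cite{Fai} build on this
framework.

We keep the strategy of these authors: a volume gives the main term, and the
other terms are studied after resolving the indeterminacies of a linear form.
Three changes remove the machinery.

First, a global section is a family of local expansions that satisfies finitely
many linear equations, by Serre duality. We detect these equations by
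subtracting the class of the locus where a pairing equals~$1$ from that of the
locus where it equals~$0$. This is all that we need from the Poisson formula,
which itself rests on Serre duality. The same subtraction serves
in~\cite[\S1.1]{CL} to embed $\GVar$ in the ring with exponentials,
a result of Cluckers and Loeser~\cite{CluL}.

Second, we merge the places of $S$ into a single place, by taking a product of
copies of~$X$. One computation in one kind of chart then gives all the local
terms. Oscillation amounts to the fact that a certain function is affine in one
Taylor coefficient.

Third, the bound for the order of the pole becomes a single statement,
Proposition~\ref{prop.critical}, which treats exceptional and non-exceptional
divisors alike. Its proof borrows from~\cite[Lemma~3.5.4]{CT12} the idea of
taking a limit along a one-parameter subgroup. The added ingredient is a
polynomial in Euler operators which removes the poles of a function without
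changing its restriction to a stratum.

No statement of~\cite{CL,CT02,CT12,HK} is used. We also prove the one case of
the motivic change of variables formula that we need.

\medskip

Section~\ref{s.prelim} collects some preliminaries, and Section~\ref{s.setup}
describes the heights. In Section~\ref{s.proof}, we deduce
Theorem~\ref{theo.main} from two local propositions. The geometric bound is the
subject of Section~\ref{s.critical}, and the two propositions are proved in
Section~\ref{s.local}.

\section{Preliminaries}\label{s.prelim}

\subsection{Classes and volumes}
We identify a constructible set over $k$ with its set of $k$-points. The
following fact is standard.

\begin{lemm}\label{lemm.fibres}
Let $A\subset V\times\Aff^l$ and $A'$ be constructible sets, and let $A\to A'$
be a map with constructible graph. Assume that each fibre has the form
$\{v\}\times H$, where $H$ is an affine subspace of dimension~$j$. Then
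$[A]=\Lef^j[A']$.
\end{lemm}
\begin{proof}
By elimination of quantifiers, the hypothesis persists over algebraically
closed extensions of~$k$. At a generic point of $A'$, the pair $(v,H)$ is
Galois invariant, hence rational, since the characteristic is zero. The map is
thus a trivial fibration over a non-empty open subset of~$A'$, and Noetherian
induction applies.
\end{proof}

A non-empty variety has a non-zero class in $\Mot$, because its virtual
Poincar\'e polynomial has a positive leading coefficient. The same holds for a
non-empty sum of such classes multiplied by powers of~$\Lef$.

Let $R=k[[t]]$ and $K=k((t))$, and let $\ct\colon K\to k$ be the coefficient
of~$t^0$. Let $P$ be a $k$-variety, possibly a point. We call
$A\subset P\times K^N$ a \emph{cylinder} if, for some $l\geq 0$, it is the
inverse image in $P\times t^{-l}R^N$ of a constructible subset $A_l$ of
$P\times(t^{-l}R/t^lR)^N$. Its volume
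\[ \vol(A)=\Lef^{-Nl}[A_l]\in\Mot \]
does not depend on $l$, and is finitely additive.

\subsection{Resolution of singularities}\label{ss.resolution}
Let $\mathscr Z$ be an integral $k$-variety and let $\mathscr Z^*$ be a smooth
dense open subset. By Hironaka's theorem, there is a projective morphism
$\mathscr Y\to\mathscr Z$, an isomorphism over~$\mathscr Z^*$, such that
$\mathscr Y$ is smooth and $\mathscr Y\setminus\mathscr Z^*$ is a divisor with
strict normal crossings. One can require either of the following properties.
\begin{itemize}
\item[(R1)] If an algebraic group acts on an open subset
$O\supset\mathscr Z^*$ of $\mathscr Z$ and preserves~$\mathscr Z^*$, then the
action lifts to the inverse image of~$O$. For this, apply functorial resolution
and then functorial principalization
\cite[Theorems~3.35, 3.36 and Proposition~3.9.1]{Kol}.
\item[(R2)] If $\mathscr Z\setminus\mathscr Z^*$ has pure codimension one, then
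$\mathscr Y\to\mathscr Z$ is an isomorphism over the open set where
$\mathscr Z$ is smooth and $\mathscr Z\setminus\mathscr Z^*$ has strict normal
crossings \cite[Resolution Lemma]{Sza}.
\end{itemize}

\subsection{The log-anticanonical section}
By a \emph{compactification} of $\ga^N$ over a field of characteristic zero, we
shall mean a smooth projective equivariant compactification $Y$ whose boundary
has strict normal crossings. Let $\mathscr T_Y$ be the bundle of vector fields
tangent to the boundary; its determinant is the log-anticanonical bundle.
The group is connected, so it preserves each boundary component. The fields
$\partial/\partial x_i$ are therefore global sections of~$\mathscr T_Y$. Their
exterior product is a section $s_Y$ of $\det\mathscr T_Y$ with no zero
on~$\ga^N$. If it vanishes to order $\nu$ along a boundary component, then
$\omega=\dd x_1\wedge\dots\wedge\dd x_N$ has a pole of order $\nu+1$ there.

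\begin{lemm}[{\cite[Theorem~2.7]{HT}}]\label{lemm.HT}
The section $s_Y$ vanishes on the boundary.
\end{lemm}
\begin{proof}
We may assume the ground field algebraically closed. Let $y$ be a point of a
boundary component, with local equation~$z$. If $s_Y(y)\neq0$, some invariant
field $\partial$ has the same value as $z\,\partial/\partial z$ in the fibre of
$\mathscr T_Y$ at~$y$. The subgroup $\ga$ generated by $\partial$ then
fixes~$y$, and $\partial z\equiv z$ modulo~$\mathfrak m_y^2$. This is
impossible, since $\ga$ acts unipotently on $\mathfrak m_y/\mathfrak m_y^2$.
\end{proof}

\section{Setup and notation}\label{s.setup}

We may replace $\mathscr X$ by its reduced subscheme. It is then integral, and
flat over~$C$.

\subsection{Heights}
Let $s$ be the rational section of $\mathscr L$ that restricts to~$s_X$. A
point $x\in G(F_v)=F_v^n$ extends to $\tilde x\in\mathscr X(\mathfrak o_v)$,
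and we put $h_v(x)=\ord_v(\tilde x^*s)$. The section of $\mathscr X$ defined by
$x\in G(F)$ has degree $\sum_vh_v(x)$.

Fix a finite set $\Sigma\supset S$ of closed points such that, above
$C\setminus\Sigma$, the identification $\mathscr U_F=G$ extends to an
isomorphism of $\mathscr U$ with $\Aff^n\times(C\setminus\Sigma)$, on which $s$
has no zero or pole. Thus $M_m$ consists of the points
$x\in\mathscr O(C\setminus\Sigma)^n$ such that
\begin{equation}\label{eq.conditions}
x\in\mathscr U(\mathfrak o_v)\quad\text{for } v\in\Sigma\setminus S,
\qquad\text{and}\qquad \sum_{v\in\Sigma}h_v(x)=m.
\end{equation}
The invariance property in the next lemma goes back to~\cite{CT02}.

\begin{lemm}\label{lemm.heights}
There is an integer $r\geq1$ such that, for all $v\in\Sigma$ and $m\in\Z$, the
sets
\[ \{x\in F_v^n : h_v(x)=m\}\quad\text{and}\quad
   \{x\in\mathscr U(\mathfrak o_v) : h_v(x)=m\} \]
are cylinders, invariant under translation by $(\mathfrak m_v^r)^{\oplus n}$.
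The first one is empty for $m\ll0$, and the second one is empty for all but
finitely many~$m$.
\end{lemm}
\begin{proof}
Let $t$ be a uniformizer at~$v$. By Lemma~\ref{lemm.HT}, the sections
$x_is_X^l$ are regular on $X$ for some $l\geq1$. For large $l'$, the sections
$t^{l'}s$ and $t^{l'}x_is^l$ are then regular on $\mathscr X_{\mathfrak o_v}$,
and the functions $t^{l'}x_i$ are regular on $\mathscr U_{\mathfrak o_v}$. Hence
$h_v$ is bounded from below, and the sets $\{h_v=m\}$ and
$\mathscr U(\mathfrak o_v)$ are bounded in~$F_v^n$.

Let $\mathscr A$ be a very ample line bundle on $\mathscr X$, and let $\tau$ be
a trivialization of $\mathscr A$ on~$G$. Division by $\tau$ identifies
$H^0(X,\mathscr A)$ with the space of polynomials subject to given bounds on
their orders along the components of~$D$. This space is stable under
translations. Let $(\varphi_i\tau)$ be a basis of
$H^0(\mathscr X_{\mathfrak o_v},\mathscr A)$. Then
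\[ \varphi_i(x+y)=\sum_jc_{ij}(y)\varphi_j(x), \]
for polynomials $c_{ij}$ with $c_{ij}(0)=\delta_{ij}$. If $r$ is large and
$y\in t^r\mathfrak o_v^n$, the matrix $(c_{ij}(y))$ is the identity modulo~$t$.
Translation by $y$ therefore preserves the integer
$\ord_v(\tilde x^*\tau)=-\min_i\ord_v\varphi_i(x)$. It also preserves the
reduction of the projective point $(\varphi_i(x))_i$, which determines whether
$x\in\mathscr U(\mathfrak o_v)$.

The $\varphi_i$ generate the unit ideal of $F_v[x_1,\dots,x_n]$. On a bounded
set, the above integer thus takes finitely many values; this integer and the
reduction are constructible functions of finitely many coefficients of~$x$.
To conclude, write $(\mathscr L,s)$ as the quotient of two pairs
$(\mathscr A,\tau)$.
\end{proof}

\subsection{Merging the places at infinity}\label{ss.merge}
Choose $t\in F$ which is a uniformizer at every point of~$S$. Near the point
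$o=(v)_{v\in S}$ of~$C^S$, the equations $t(c_v)=t(c_{v'})$ define a smooth
curve, \'etale over each factor. Let $B$ be a connected affine neighbourhood of
$o$ in this curve, on which $t$ is regular with divisor~$[o]$. The projections
identify each $F_v$, for $v\in S$, with the completion $K=k((t))$ of $k(B)$
at~$o$.

Put $N=n\Card(S)$ and $\mathscr X_S=\mathscr X^S\times_{C^S}B$. This scheme is
projective and flat over~$B$. Its generic fibre $X_S$ is a product of base
changes of~$X$, hence is a compactification of~$\ga^N$. The external product
$s_S$ of the copies of $s$ restricts to $s_{X_S}$, and defines at $o$ the height
\[ h(x)=\ord(\tilde x^*s_S)=\sum_{v\in S}h_v(x_v),
   \qquad x=(x_v)\in K^N=\prod_{v\in S}F_v^n. \]
The largest number of boundary components through a point of $X_S(K)$ is
$\sum_v d_v=d$.

\section{Proof of the theorem}\label{s.proof}

\subsection{Local results}
The main term will be given by the Laurent series
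\[ I(T)=\sum_{m\in\Z}\vol\{x\in K^N : h(x)=m\}\,T^m. \]

\begin{prop}\label{prop.main-term}
For every sufficiently divisible $a\geq1$, the series $(1-\Lef^aT^a)^dI(T)$
belongs to $\Mot[T,T^{-1}]$. Its value $\Theta$ at $T=\Lef^{-1}$ is a non-empty
sum of classes of non-empty varieties multiplied by powers of~$\Lef$.
\end{prop}

Let $P$ be a $k$-variety and let $f=f_0+f_1x_1+\dots+f_Nx_N$, with
$f_i\in\mathscr O(P)\otimes_kk(B)$. Each $p\in P$ gives an affine function
$f_p$ on~$K^N$. For $\varepsilon\in\{0,1\}$, consider the cylinders
\[ W_m^\varepsilon=\{(p,x)\in P\times K^N : h(x)=m,\ \ct f_p(x)=\varepsilon\}, \]
and put
\[ J_f(T)=\sum_{m\in\Z}\bigl(\vol(W_m^0)-\vol(W_m^1)\bigr)T^m. \]

\begin{prop}\label{prop.error}
Assume that no $f_p$ is constant. For every sufficiently divisible $a\geq1$,
the series $(1-\Lef^aT^a)^{d-1}J_f(T)$ belongs to $\Mot\{T\}^\dagger$.
\end{prop}

Both propositions are proved in Section~\ref{s.local}.

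\subsection{Application of Serre duality}
Let $r$ be as in Lemma~\ref{lemm.heights}, and put
\[ \Pi=\bigoplus_{v\in\Sigma}(F_v/\mathfrak m_v^r)^n,\qquad
   E=H^0(C,\Omega_C^1(r\Sigma))^n,\qquad
   \langle\xi,x\rangle=\sum_{v\in\Sigma}\sum_{i=1}^n\res_v(x_{v,i}\,\xi_i), \]
where $\xi\in E$ and $x\in\Pi$. By Riemann--Roch,
$\dim E=n(r\Card(\Sigma)+g-1)$. Since $\mathscr O_C(-r\Sigma)$ has no non-zero
section and $C\setminus\Sigma$ is affine, there is an exact sequence
\[ 0\to\mathscr O(C\setminus\Sigma)^n\to\Pi\to
   H^1(C,\mathscr O_C(-r\Sigma))^n\to0. \]
By Serre duality \cite[Chapitre~II]{Ser}, the image of
$\mathscr O(C\setminus\Sigma)^n$ is thus the orthogonal $E^\perp$ of~$E$.

By Lemma~\ref{lemm.heights}, the conditions~\eqref{eq.conditions} define a
constructible subset $A_m$ of a finite dimensional subspace of~$\Pi$, and $M_m$
is in bijection with $A_m\cap E^\perp$. This bijection is piecewise algebraic:
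extend the section defined by a generic point, and spread it out. Hence
$[M_m]=[A_m\cap E^\perp]$, by Lemma~\ref{lemm.fibres} with $j=0$.

For $x\in E^\perp$, the equations $\langle\xi,x\rangle=0$ and
$\langle\xi,x\rangle=1$ define $E$ and the empty set respectively. For
$x\notin E^\perp$, they define two hyperplanes. Lemma~\ref{lemm.fibres} gives
\begin{equation}\label{eq.duality}
\Lef^{\dim E}[M_m]=
[\{(\xi,x)\in E\times A_m:\langle\xi,x\rangle=0\}]
-[\{(\xi,x)\in E\times A_m:\langle\xi,x\rangle=1\}].
\end{equation}

\subsection{Conclusion: Proof of Theorem~\ref{theo.main}}
For $j\in\Z$, let $Q_j$ be the set of families $(x_v)_{v\in\Sigma\setminus S}$,
taken modulo $\mathfrak m_v^r$, with $x_v\in\mathscr U(\mathfrak o_v)$ and
$\sum_v h_v(x_v)=j$. These sets are constructible. Finitely many of them are
non-empty, and at least one is, by Setting~2. The set $A_m$ is the disjoint
union of the products of $Q_j$ by $\{h=m-j\}/t^rR^N$.

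Let $P_j=(E\setminus\{0\})\times Q_j$, viewed as a disjoint union of varieties.
For $p=(\xi,(x_v)_{v\in\Sigma\setminus S})\in P_j$, define an affine function of
$(x_v)_{v\in S}\in K^N$ by
\[ f^{(j)}_p=\sum_{v\in\Sigma\setminus S}\sum_{i=1}^n\res_v(x_{v,i}\,\xi_i)
  +\sum_{v\in S}\sum_{i=1}^n\pr_v^*\Bigl(\frac{t\,\xi_i}{\dd t}\Bigr)x_{v,i}. \]
Its coefficients lie in $\mathscr O(P_j)\otimes_k k(B)$, and
$\ct f^{(j)}_p=\langle\xi,x\rangle$. It is not constant, because $\xi\neq0$
and $S\neq\varnothing$. Separating $\xi=0$ from $\xi\neq0$
in~\eqref{eq.duality}, we get
\[ Z(T)=\Lef^{rN-\dim E}\sum_jT^j\bigl([Q_j]\,I(T)+J_{f^{(j)}}(T)\bigr). \]

Choose an integer $a$ for which Propositions~\ref{prop.main-term}
and~\ref{prop.error} apply to the finitely many series in this formula. Then
$(1-\Lef^aT^a)^dZ(T)$ belongs to $\Mot\{T\}^\dagger$. The series $J_{f^{(j)}}$
contribute a multiple of $1-\Lef^aT^a$ in this ring. The value at $T=\Lef^{-1}$
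is therefore
\begin{equation}\label{eq.value}
\Lef^{n(1-g)}\cdot
\Bigl(\Lef^{-nr\Card(\Sigma\setminus S)}\sum_j[Q_j]\,\Lef^{-j}\Bigr)\cdot\Theta,
\end{equation}
which is effective and non-zero. \qed

\section{Critical divisors}\label{s.critical}

In this section, $X'$ and $Y$ are compactifications of $\ga^N$ over $K$, and
$\rho\colon Y\to X'$ is a morphism extending the identity of~$\ga^N$. We assume
that each point of $X'(K)$ lies on at most $d$ boundary components.

\subsection{The exponents}\label{ss.exponents}
For a boundary component $Y_i$ of $Y$, let $\nu_i$ and $\lambda_i$ be the orders
of $s_Y$ and of $\rho^*s_{X'}$ along~$Y_i$. Logarithmic forms pull back to
logarithmic forms, so there is a natural morphism
$\mathscr T_Y\to\rho^*\mathscr T_{X'}$. Its determinant sends $s_Y$ to
$\rho^*s_{X'}$, hence has divisor $\sum(\lambda_i-\nu_i)Y_i$. Together with
Lemma~\ref{lemm.HT}, this gives
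\begin{equation}\label{eq.exponents}
1\leq\nu_i\leq\lambda_i.
\end{equation}
We say that $Y_i$ is \emph{critical} if $\nu_i=\lambda_i$.

\subsection{Points where an affine function is regular}

\begin{prop}\label{prop.critical}
Let $f$ be a non-constant affine function on $\ga^N$, and let $y\in Y(K)$ be a
point at which $f$ is regular. Then $y$ lies on at most $d-1$ critical
components.
\end{prop}
\begin{proof}
Let $Y_1,\dots,Y_q$ be the critical components through~$y$. Let $W$ be the
connected component of their intersection that contains~$y$, and let $\eta$ be
its generic point. The variety $W$ is smooth, projective, and stable
under~$\ga^N$.

Choose $\gamma\in K^N$ on which the linear part of $f$ equals~$1$. The orbit
$\tau\mapsto(\tau\gamma)\cdot y$ extends to a morphism $\PP^1\to W$; let
$y'\in W(K)$ be the image of~$\infty$. On this orbit, $f$ is regular with value
$f(y)+\tau$. Consequently, \emph{the rational function $f|_W$ is not regular
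at~$y'$}.

Let $u_1,\dots,u_N$ be local coordinates on $X'$ at $x'=\rho(y')$ in which the
boundary is $u_1\cdots u_{q'}=0$. We have $q'\leq d$, so it suffices to prove
$q<q'$. Put
\[ \theta_j=u_j\frac{\partial}{\partial u_j}\quad(j\leq q'),\qquad
   \theta_j=\frac{\partial}{\partial u_j}\quad(j>q'). \]
The only boundary components through $\eta$ are $Y_1,\dots,Y_q$, which are
critical. By~\S\ref{ss.exponents}, the morphism
$\mathscr T_Y\to\rho^*\mathscr T_{X'}$ is an isomorphism at~$\eta$, so the
$\theta_j$ form a basis of $\mathscr T_{Y,\eta}$.

Restriction of vector fields to $W$ is a surjection
$\mathscr T_{Y,\eta}\otimes K(W)\to\Der_K(K(W))$, whose kernel has
dimension~$q$. If $\sum c_j\theta_j$ belongs to this kernel, applying it to
$u_j|_W$ shows that $c_j=0$ for $j>q'$. The kernel is thus contained in the span
of $\theta_1,\dots,\theta_{q'}$, and $q\leq q'$.

Suppose that $q=q'$. Then $\theta_1,\dots,\theta_q$ restrict to zero on~$W$.
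Choose $e$ such that $(u_1\cdots u_q)^ef$ is regular at~$x'$, and put
\[ \tilde f=\prod_{j=1}^q\prod_{l=1}^e\Bigl(1+\frac{\theta_j}{l}\Bigr)f. \]
Each factor preserves $\mathscr O_{Y,\eta}$ and acts as the identity on its
residue field, so that $\tilde f|_W=f|_W$. On the other hand, the identity
\[ (\theta_j+l)(u_j^{-l}\varphi)=u_j^{-l+1}\frac{\partial\varphi}{\partial u_j} \]
shows that the factors with $l=e,e-1,\dots,1$ successively remove the pole along
$u_j=0$, without increasing the other poles. Thus $\tilde f$ is regular at~$x'$,
and $f|_W$ is regular at~$y'$. This is a contradiction.
\end{proof}

\section{Local computations}\label{s.local}

\subsection{Resolutions and charts}\label{ss.charts}
Put $B^*=B\setminus\{o\}$. After shrinking $B$ around~$o$, we may assume that,
above $B^*$, the variety $\mathscr X_S$ is smooth, carries the action
of~$\ga^N$, and contains $\Aff^N\times B^*$ as the complement of a divisor with
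strict normal crossings. We may also assume that $s_S$ has no zero or pole on
$\Aff^N\times B^*$. We now construct a smooth variety $\mathscr Y$, projective
over $\mathscr X_S\times P$, which contains $\Aff^N\times B^*\times P$ as the
complement of a divisor with strict normal crossings, called its boundary.

For Proposition~\ref{prop.main-term}, let $P$ be a point, and obtain
$\mathscr Y$ from $\mathscr X_S$ by~(R2). Its generic fibre is~$X_S$.

For Proposition~\ref{prop.error}, observe that $J_f$ is additive in~$P$. By
Noetherian induction, we may assume $P$ integral and replace it by any dense
open subset. We take $P$ smooth, and shrink $B$ so that the $f_i$ are regular on
$B^*\times P$. Let $\mathscr Z$ be the closure of the graph of $f$ in
$\mathscr X_S\times P\times\PP^1$. Above $B^*$, the group $\ga^N$ acts
on~$\mathscr Z$, the action on $\PP^1$ being translation by the linear part
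of~$f$. Obtain $\mathscr Y$ from $\mathscr Z$ by~(R1). Then $f$ is a morphism
$\mathscr Y\to\PP^1$. By generic smoothness, we may shrink $P$ so that
$\mathscr Y$ and all intersections of boundary components are smooth over~$P$.

In both cases, for each $p\in P$, the $K$-variety
$Y_p=\mathscr Y_p\times_B\operatorname{Spec}K$ is a compactification of $\ga^N$
which maps to $(X_S)_K$, as in Section~\ref{s.critical}.

Let $\mathscr Y^\circ$ be the set of points that lie on exactly one component of
the divisor of~$t$, this component having multiplicity one. Partition
$\mathscr Y^\circ$ into finitely many irreducible affine locally closed
subsets~$V$, each with an open neighbourhood $\mathscr V$ in $\mathscr Y$ and
functions $z_1,\dots,z_N$ on $\mathscr V$ such that:
\begin{itemize}
\item the morphism $(t,z,\pr_P)\colon\mathscr V\to\Aff^{N+1}\times P$ is
\'etale;
\item the boundary components that meet $\mathscr V$ are defined by $t$ and by
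$z_1,\dots,z_q$, for some $q\geq0$, and they all contain~$V$;
\item the line bundle of which $s_S$ is a rational section is trivial
on~$\mathscr V$.
\end{itemize}
This is possible because the intersections of boundary components are smooth
over~$P$. View $\omega=\dd x_1\wedge\dots\wedge\dd x_N$ as a relative form over
$B\times P$. Up to units on~$\mathscr V$, we have
\begin{equation}\label{eq.monomial}
s_S=t^b\prod_{i\leq q}z_i^{\lambda_i},\qquad
\omega=t^{-c}\prod_{i\leq q}z_i^{-\nu_i-1}\;\dd z_1\wedge\dots\wedge\dd z_N,
\end{equation}
for integers $b,c,\lambda_i,\nu_i$ that depend on~$V$.

By an \emph{arc}, we mean an $R$-point of the $B$-scheme $\mathscr Y$ whose
projection to $P$ is constant. By \'etaleness, an arc with origin $y_0\in V$
amounts to arbitrary series $z_i\in z_i(y_0)+tR$. In particular, if $y_0$ lies
above~$p$, the constant series $z_i=z_i(y_0)$ define a point
\begin{equation}\label{eq.point}
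y\in Y_p(K).
\end{equation}
It lies on exactly $q$ boundary components, and their exponents in the sense
of~\S\ref{ss.exponents} are the pairs $(\nu_i,\lambda_i)$. Thus
$1\leq\nu_i\leq\lambda_i$, by~\eqref{eq.exponents}.

\subsection{Volumes in a chart}
Put $\Omega_V=V\times(k^\times)^q\times(tR)^N$. For $\bm\in\N_{>0}^q$ and
$(y_0,\alpha,w)\in\Omega_V$, consider the arc with origin $y_0$ given by
\[ z_i=t^{m_i}(\alpha_i+w_i)\quad(i\leq q),\qquad
   z_i=z_i(y_0)+w_i\quad(i>q). \]
Its generic point avoids the boundary, so we obtain an injective map
$\iota_{\bm}\colon\Omega_V\to P\times K^N$. Conversely, by properness, each
point of $P\times K^N$ extends uniquely to an arc. Its origin lies in
$\mathscr Y^\circ$, because $t$ has order one along it. \emph{The images of the
maps $\iota_{\bm}$, for all $V$ and $\bm$, therefore form a partition of
$P\times K^N$.} By~\eqref{eq.monomial}, we have $h=b+\sum\lambda_im_i$ on the
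image of~$\iota_{\bm}$. Each value of $h$ occurs for finitely many
pairs~$(V,\bm)$.

If $A\subset\Omega_V$ is the inverse image of a constructible subset $A_l$ of
$V\times\gm^q\times(tR/t^lR)^N$, we put $\mu(A)=\Lef^{-Nl}[A_l]$. The next lemma
is a case of the change of variables formula of Kontsevich and Denef--Loeser,
and we follow the proof of \cite[Lemma~3.4]{DL}.

\begin{lemm}\label{lemm.volume}
For such a set $A$, the image $\iota_{\bm}(A)$ is a cylinder of volume
$\Lef^{c+\sum\nu_im_i}\mu(A)$.
\end{lemm}
\begin{proof}
The coordinates $x_1,\dots,x_N$ have poles only along the boundary. For large
$M$, the components of $\Phi=t^Mx$ are thus power series in $t$ and $w$ with
coefficients regular on $V\times\gm^q$. By~\eqref{eq.monomial}, the determinant
of $\Phi'=\partial\Phi/\partial w$ has order
\[ j=MN-c-\sum\nu_im_i \]
at every point of~$\Omega_V$. Take $l>2j$ so large that $A$ is defined
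modulo~$t^{l-j}$. Fix $(y_0,\alpha,w)\in A$, and put
$\Lambda=t^l\Phi'(w)^{-1}R^N$. Then $t^lR^N\subset\Lambda\subset t^{l-j}R^N$,
and $\Lambda/t^lR^N$ has dimension~$j$. Since $2(l-j)>l$, Taylor's formula gives
\[ \Phi\bigl(w+t^l\Phi'(w)^{-1}\zeta\bigr)=\Phi(w)+t^l\bigl(\zeta+t\Psi(\zeta)\bigr)
   \qquad(\zeta\in R^N), \]
where $\Psi$ is a power series over $R$ that converges on~$R^N$. By Hensel's
lemma, $\zeta\mapsto\zeta+t\Psi(\zeta)$ is a bijection of~$R^N$. So $\Phi$ maps
$w+\Lambda$ onto $\Phi(w)+t^lR^N$.

It follows that $(\pr_P,\Phi)(A)$ is the cylinder above the image $A'$ of the
induced map $A_l\to P\times(R/t^lR)^N$. Since $\iota_{\bm}$ is injective, the
fibres of $A_l\to A'$ are the affine spaces
$\{(y_0,\alpha)\}\times(w+\Lambda)/t^lR^N$. By Lemma~\ref{lemm.fibres}, this
cylinder has volume $\Lef^{-j}\mu(A)$. Division by $t^M$ multiplies volumes
by~$\Lef^{MN}$, and the lemma follows.
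\end{proof}

\subsection{The main term: Proof of Proposition~\ref{prop.main-term}}
Here $Y_p=(X_S)_K$, so $\lambda_i=\nu_i$. Since
$\mu(\Omega_V)=[V](\Lef-1)^q\Lef^{-N}$, Lemma~\ref{lemm.volume} and summation
over $\bm$ give
\[ I(T)=\sum_V[V](\Lef-1)^q\,\Lef^{c-N}\,T^b
   \prod_{i=1}^q\frac{(\Lef T)^{\nu_i}}{1-(\Lef T)^{\nu_i}}. \]
The point~\eqref{eq.point} shows that $q\leq d$ for every~$V$. Conversely, a
point of $X_S(K)$ on $d$ boundary components extends to an arc, whose origin
belongs to some $V$ with $q=d$. If $a$ is a multiple of all the~$\nu_i$, then
$(1-\Lef^aT^a)^dI(T)$ is a Laurent polynomial, and its value at $\Lef^{-1}$ is
\begin{equation}\label{eq.leading}
\Theta=\sum_{V:\;q=d}[V\times\gm^d]\;\Lef^{c-b-N}\prod_{i=1}^d\frac a{\nu_i}.
\end{equation}
This sum is non-empty, which proves the proposition. \qed

\subsection{The other terms: Proof of Proposition~\ref{prop.error}}
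Fix~$V$. On its neighbourhood $\mathscr V$, write
\[ f=u\,t^{-e}\prod_{i\leq q}z_i^{-e_i}, \]
where $e,e_i\geq0$ are the orders of the poles of $f$, and $u$ is regular. If
some $e_i$ is positive, then $u$ has no zero on~$V$, because $f$ is a morphism
to~$\PP^1$. The function $\psi_{\bm}=\ct f\circ\iota_{\bm}$ on $\Omega_V$ is the
coefficient of $t^\ell$ in
\begin{equation}\label{eq.phase}
u\prod_{i\leq q}(\alpha_i+w_i)^{-e_i},\qquad\text{where }\ell=e+\sum e_im_i.
\end{equation}
Put $\delta(\bm)=\mu\{\psi_{\bm}=0\}-\mu\{\psi_{\bm}=1\}$. By
Lemma~\ref{lemm.volume}, the contribution of $V$ to $J_f(T)$ is
\begin{equation}\label{eq.contribution}
\Lef^cT^b\sum_{\bm\in\N_{>0}^q}\delta(\bm)
\prod_{i=1}^q(\Lef^{\nu_i}T^{\lambda_i})^{m_i}.
\end{equation}

\emph{Suppose first that some $e_i$ is positive}, say~$e_1$. Then $\ell\geq1$.
Let $\beta$ be the coefficient of $t^\ell$ in~$w_1$. It enters $z_1$ only in
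degree $\ell+m_1>\ell$, so it has no effect on $u$ modulo~$t^{\ell+1}$.
Expanding~\eqref{eq.phase}, we find
\[ \psi_{\bm}=-\,e_1\,u(y_0)\,\alpha_1^{-1}\prod_{i\leq q}\alpha_i^{-e_i}\cdot\beta
   \;+\;(\text{terms independent of }\beta). \]
The coefficient of $\beta$ is invertible. Each of the equations $\psi_{\bm}=0$
and $\psi_{\bm}=1$ thus determines $\beta$ in terms of the other coordinates.
Hence $\delta(\bm)=0$, and the contribution of $V$ vanishes.

\emph{Suppose now that all the $e_i$ are zero.} Then $\psi_{\bm}$ is the
coefficient of $t^e$ in~$u$, which depends only on $y_0$ and on the $z_i$
modulo~$t^{e+1}$. The function $\psi_{\bm}$, and with it $\delta(\bm)$, is
therefore unchanged when an exponent $m_i>e$ is replaced by $e+1$. Summing the
geometric series, we see that~\eqref{eq.contribution} is an element of
$\Mot[T,T^{-1}]$ divided by
\[ \prod_{i=1}^q(1-\Lef^{\nu_i}T^{\lambda_i}). \]
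Moreover, $f_p$ is regular at the point~\eqref{eq.point}. By
Proposition~\ref{prop.critical}, at most $d-1$ of these factors have
$\nu_i=\lambda_i$. Each of those divides $1-\Lef^aT^a$ when $a$ is a multiple
of~$\nu_i$. The remaining factors have $1\leq\nu_i<\lambda_i$, and are
invertible in $\Mot\{T\}^\dagger$. Summing over the finitely many $V$ proves the
proposition, and completes the proof of Theorem~\ref{theo.main}. \qed

\end{document}
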